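\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathcal F}}
\def\I{{\mathcal I}}
\def\ep{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\medskip{\bf #1}}

\begin{document}

\title[R\'enyi divergence and non-identically distributed summands]
{R\'enyi divergence and the central limit theorem for
non-identically distributed summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The central limit theorem of Bobkov, Chistyakov and G\"otze for the R\'enyi
divergence of order $\alpha>1$ is extended to independent, non-identically
distributed summands in $\R^d$. We determine all families of distributions whose
weighted sums obey a Berry--Esseen inequality in this distance. For triangular
arrays with some uniform smoothness, we give a necessary and sufficient condition
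for convergence in terms of the Laplace transform, together with two-sided
bounds. We also find exactly the weights for which this criterion is valid for all
summands with bounded divergence.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let $Z$ be a standard normal random vector in $\R^d$ with density $\varphi$. Fix
$1<\alpha<\infty$ and put $\beta=\frac{\alpha}{\alpha-1}$. If $X$ has density $p$,
its R\'enyi and Tsallis divergences from $Z$ are
$$
D_\alpha(X||Z)=\frac1{\alpha-1}\log\int\frac{p^\alpha}{\varphi^{\alpha-1}}\,dx,
\qquad
T_\alpha(X||Z)=\frac1{\alpha-1}\Big[\int\frac{p^\alpha}{\varphi^{\alpha-1}}\,dx-1\Big].
$$
Both are infinite if there is no density. We have $D_\alpha\le T_\alpha$, the two
quantities are equivalent when small, and $T_2$ is the $\chi^2$-distance.

Call $X$ isotropic if it has mean zero and identity covariance matrix. Let
$Z_n=(X_1+\dots+X_n)/\sqrt n$, where the $X_k$ are independent copies of an
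isotropic $X$. Bobkov, Chistyakov and G\"otze [B-C-G2] proved that
$D_\alpha(Z_n||Z)\to0$ if and only if this distance is finite for some $n$ and
\begin{equation}
\E\,e^{\ip tX}<e^{\beta|t|^2/2}\qquad\text{for all } t\ne0. \tag{1.1}
\end{equation}
They also obtained an expansion in powers of $1/n$ and a non-uniform local limit
theorem. The i.i.d.\ theory has since been developed for $\alpha=\infty$ [B-G1-2]
and for lattice distributions [F-L]; see the survey [B-G3].

When the summands have different distributions, a Berry--Esseen bound for the
relative entropy ($\alpha=1$) is given in [B-C-G1]. For $\alpha>1$, the results
known to us concern $\alpha=2$, $d=1$ and summands with equal variances.
Delplancke and Miclo [D-M] treated polynomial densities with respect to the normal
law. Zacharovas [Z] obtained the rate $1/n$ when the average of $\chi^2(X_k,Z)$ is
at most $0.82$. The closest work is that of Lai, Liu and Lu [L-L-L], who relaxed
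this smallness condition and also considered laws taken from a fixed finite
family with positive limiting frequencies. In the latter case, assuming
$\E\,e^{tX_k}\le Ce^{t^2}$ and finiteness of the distance for some $n$, they
showed that
\begin{equation}
\chi^2(Z_n,Z)\to0\quad\Longleftrightarrow\quad
\int_{-\infty}^\infty\big(\E\,e^{tZ_n}\big)^2e^{-2t^2}\,dt\to\sqrt\pi, \tag{1.2}
\end{equation}
with a corresponding description of the rates. They raise the question of a
necessary and sufficient criterion for general independent summands.

Here we treat all $\alpha>1$, all dimensions, infinite families of laws and
unequal weights. The conditions are expressed through the functions
$$
\Psi_X(t,s)=e^{-\beta|t|^2/2}\,\E\,e^{\ip{t+is}X},\qquad \psi_X(t)=\Psi_X(t,0)
\qquad(t,s\in\R^d)
$$
and the quantities
$$
B(X)=\sup_t\psi_X(t)\ge1,\qquad
N_\nu(X)=\Big(\int\!\!\!\int|\Psi_X(t,s)|^\nu\,dt\,ds\Big)^{1/\nu}\quad(\nu\ge1).
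$$
We set $N_\nu(X)=\infty$ if the Laplace transform is not finite everywhere.
Consider sums
\begin{equation}
S=A_1X_1+\dots+A_nX_n,\qquad A_1A_1^T+\dots+A_nA_n^T={\rm I}_d, \tag{1.3}
\end{equation}
where the $X_k$ are independent with mean zero and the $A_k$ are $d\times d$
matrices. With $\|\cdot\|$ the operator norm and $\kappa_\gamma$ the cumulants of
$S$, indexed by multi-indices, put
$$
\delta=\max_k\|A_k\|,\qquad L_j=\sum_{k=1}^n\|A_k\|^j\,B(X_k),\qquad
\Gamma_j=\Big(\sum_{|\gamma|=j}\frac{\kappa_\gamma^2}{\gamma!}\Big)^{1/2}.
$$
We speak of scalar weights when $A_k=a_k{\rm I}_d$.

\head{Theorem 1.1.} {\it For any family $\F$ of isotropic distributions on $\R^d$,
the following properties are equivalent.

$(i)$ For i.i.d.\ summands, $D_\alpha(Z_n||Z)\to0$ uniformly over $\F$.

$(ii)$ $\sup_\F\,\sup_{|t|\ge r}\psi_X(t)<1$ for every $r>0$, and
$\sup_\F N_\nu(X)<\infty$ for some $\nu\ge1$.

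$(iii)$ There are $C,\delta_0>0$ such that every sum $(1.3)$ with
$\delta\le\delta_0$, in which the laws of the $X_k$ belong to $\F$, satisfies
\begin{equation}
D_\alpha(S||Z)\le C\sum_{k=1}^n\|A_k\|^4. \tag{1.4}
\end{equation}
In this case $B(X_k)=1$, and for every $m\ge3$, uniformly over such sums as
$\delta\to0$,
\begin{equation}
D_\alpha(S||Z)=\frac\alpha2\,\big(1+O(\delta)\big)\sum_{j=3}^m\Gamma_j^2+O(L_{m+1}^2).
\tag{1.5}
\end{equation}
Moreover, for small $\delta$ the density of $S$ satisfies
\begin{equation}
|p_S(x)-\varphi(x)|\le C\,(\Gamma_3+L_4)\,e^{-|x|^2/(2\beta)},\qquad x\in\R^d. \tag{1.6}
\end{equation}
If $\sup_\F D_\alpha(X||Z)<\infty$, the condition on $N_\nu$ may be omitted from
$(ii)$, and for scalar weights $(1.4)$ holds with no restriction on $\delta$.}
\medskip

If $\F$ consists of one law, $(ii)$ reduces to (1.1) together with
$N_\nu(X)<\infty$ for some $\nu$. This recovers the theorem of [B-C-G2], with the
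hypothesis ``finite for some $n$'' replaced by an explicit integrability
condition. It also shows that the same hypotheses govern all weighted sums. For
instance, if $d=1$ and the weights are positive, (1.5) gives, as $\max a_k\to0$,
$$
D_\alpha(S||Z)\sim\frac\alpha{12}\,(\E X^3)^2\Big(\sum a_k^3\Big)^2
\qquad\text{or}\qquad
D_\alpha(S||Z)\sim\frac\alpha{48}\,(\E X^4-3)^2\Big(\sum a_k^4\Big)^2,
$$
when $\E X^3\ne0$, or when $\E X^3=0$ and $\E X^4\ne3$, respectively. The first
formula shows that the order of (1.4) is attained for equal weights.

In a particular triangular array, convergence may hold although individual summands
violate (1.1) or have no density. We study this for scalar weights, which is no
restriction when $d=1$. Fix $\nu\ge1$ and $M\ge2$, and call an index $k$
{\it regular} if $N_\nu(X_k)\le M$. We shall assume {\it one} of the following
three conditions.

\smallskip
$(a)$ $B(X_k)=1$ for all $k$, and the sum of $a_k^2$ over regular indices is at
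least $1/M$.

$(b)$ $\sum_k\log B(X_k)\le Mn$, and at least $n/M$ regular indices satisfy
$a_k^2\ge1/(Mn)$.

$(c)$ All indices are regular, and $\psi_{X_k}(t)\le Me^{-|t|^2/M}$ for all $k$
and $t$.
\smallskip

By Lemma 2.1 below, $(b)$ holds for equal weights whenever the average of
$D_\alpha(X_k||Z)$ is bounded. Condition $(c)$ holds for arbitrary weights whenever
$D_{\alpha'}(X_k||Z)$ is bounded for some $\alpha'>\alpha$. Some smoothness is
necessary here, as sums of random signs show; see also Example 4 in [L-L-L].

\head{Theorem 1.2.} {\it Let $S_n=\sum_{k=1}^na_{nk}X_{nk}$ be sums of the form
$(1.3)$ with $\max_k|a_{nk}|\to0$. Suppose that each of them satisfies $(a)$, $(b)$
or $(c)$, with $\nu$ and $M$ independent of $n$. Then $D_\alpha(S_n||Z)\to0$ if and
only if
\begin{equation}
\int\big|\E\,e^{\ip t{S_n}}-e^{|t|^2/2}\big|^\alpha\,e^{-\alpha\beta|t|^2/2}\,dt\to0.
\tag{1.7}
\end{equation}}

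The next statement is a quantitative version. Its additional assumption $L_2\le M$
is automatic under $(a)$ and $(c)$.

\head{Theorem 1.3.} {\it Let $S$ be an isotropic sum $(1.3)$ with scalar weights,
satisfying $L_2\le M$ and one of $(a)$--$(c)$. For every $m\ge3$ and all
$\delta\le\delta_0$,
\begin{equation}
T_\alpha(S||Z)=\frac\alpha2\,\big(1+O(\delta)\big)\sum_{j=3}^m\Gamma_j^2+O(L_{m+1}^2)
+\theta\int_{|t|>\delta^{-1/2}}\psi_S(t)^\alpha\,dt \tag{1.8}
\end{equation}
with $c\le\theta\le C$. The positive constants $\delta_0,c,C$ and the implied
constants depend only on $\alpha,d,\nu,M,m$. In particular, for a sequence of such
sums with $\delta\to0$, we have $D_\alpha(S_n||Z)\to0$ if and only if
$\int\psi_{S_n}^\alpha\,dt\to(2\pi/\beta)^{d/2}$.}
\medskip

This contains (1.2), as explained in Section 9. One might expect (1.7) to be
sufficient for all infinitesimal weights, as soon as $D_\alpha(X_{nk}||Z)$ is
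bounded. This is false, and the requirement on the weights in $(b)$ is exactly
what is needed.

\head{Theorem 1.4.} {\it Let $a_{nk}$, $1\le k\le n$, be non-zero numbers with
$\sum_ka_{nk}^2=1$ and $\max_k|a_{nk}|\to0$. The following properties are equivalent.

$(i)$ For every array of row-wise independent isotropic random vectors with
$\sup_{n,k}D_\alpha(X_{nk}||Z)<\infty$, condition $(1.7)$ implies
$D_\alpha(S_n||Z)\to0$.

$(ii)$ There is $c>0$ such that $\#\{k:a_{nk}^2\ge c/n\}\ge cn$ for all $n$.

\noindent
If $(ii)$ fails, there is an array as in $(i)$ which satisfies $(1.7)$ and has
$\limsup_nD_\alpha(S_n||Z)=\infty$.}
\medskip

In the language of Rudelson and Vershynin [R-V], $(ii)$ says that the vectors of
weights are uniformly incompressible. We do not offer a substitute for (1.7) for
arrays outside $(a)$--$(c)$.

As in [B-C-G2] and [B-G1-2], densities are estimated by shifting the contour in the
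inversion formula, that is, by the Esscher transform. The main step is a pointwise
bound of the density by the Laplace transform, valid for arbitrary weights and
free of any factor growing with $n$. The material is arranged as follows.

\medskip\noindent
PART I: Laplace transforms and bounds on densities

\noindent 2. R\'enyi divergence and the Fourier--Laplace transform

\noindent 3. Products of characteristic functions

\noindent 4. Pointwise upper bounds for weighted sums

\medskip\noindent
PART II: Normal approximation

\noindent 5. Asymptotic expansions in the central zone

\noindent 6. The Berry--Esseen inequality

\noindent 7. Triangular arrays

\noindent 8. A counter-example for compressible weights

\noindent 9. Some examples

\medskip
Throughout, $c$ and $C$ denote positive constants which may depend on the fixed
parameters $\alpha,d,\nu,M,m$ (and on $\F$ in Section 6), but not on $n$, the
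weights or the individual laws. Norms $\|\cdot\|_r$ refer to Lebesgue measure.
Statements of [B-C-G2] are numbered as in its arXiv version.

\bigskip\noindent
{\large Part I: Laplace transforms and bounds on densities}

\section{{\bf R\'enyi Divergence and the Fourier--Laplace Transform}}

For a random vector $X$ with density $p$, put $w_X=p\,\varphi^{-1/\beta}$, and let
$g=\varphi^{1/\beta}$. Then $\|w_X\|_\alpha=e^{D_\alpha(X||Z)/\beta}$ and
$\|w_X\|_\alpha^\alpha=1+(\alpha-1)\,T_\alpha(X||Z)$. Completing the square gives
\begin{equation}
p(x)\,e^{\ip tx-\beta|t|^2/2}=w_X(x)\,g(x-\beta t). \tag{2.1}
\end{equation}
Thus $\Psi_X(t,\cdot)$ is the Fourier transform of the right-hand side, and
$\psi_X(t)=(w_X*g)(\beta t)$.

\head{Lemma 2.1.} {\it With $\nu_0=\max(\alpha,\beta)$,
\begin{equation}
B(X)+N_{\nu_0}(X)\le C\,e^{D_\alpha(X||Z)/\beta}. \tag{2.2}
\end{equation}
Moreover, $\|\psi_X-\psi_Z\|_\alpha+\|\psi_X-\psi_Z\|_\infty\to0$ as
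$D_\alpha(X||Z)\to0$, uniformly in $X$.}

\head{Proof.} The bound on $B(X)$ is H\"older's inequality. Let
$\mu=\min(\alpha,\beta)\le2$, the exponent conjugate to $\nu_0$. By the
Hausdorff--Young inequality,
$$
\int|\Psi_X(t,s)|^{\nu_0}\,ds\le C\,\big((w_X^\mu*g^\mu)(\beta t)\big)^{\nu_0/\mu}.
$$
Since $1\le\alpha/\mu\le\nu_0/\mu$, convolution with $g^\mu$ is bounded from
$L^{\alpha/\mu}$ to $L^{\nu_0/\mu}$. Integration in $t$ gives (2.2). (Estimates of
this kind for windowed Fourier transforms are classical, cf.\ [L].)

By the inequalities of Young and H\"older, both norms of $\psi_X-\psi_Z$ are at most
$C\|w_X-w_Z\|_\alpha$. It remains to use Proposition 3.2 of [B-C-G2], which states
that $T_\alpha(X||Z)\ge c\min(\chi_\alpha,\chi_\alpha^{2/\alpha})$ for
$\chi_\alpha=\|w_X-w_Z\|_\alpha^\alpha$. \qed
\medskip

For a continuous function $F$ on $\R^d$ and a unit vector $e$, write
$$
F^{[e]}(r)=\sup\{|F(y)|:\ip ye=r\},\qquad r\in\R.
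$$

\head{Lemma 2.2.} {\it If $N=N_\nu(X)<\infty$, then $\psi_X(t)\to0$ as
$|t|\to\infty$. For all $t$ and $e$, each of the quantities
$$
B(X)^\nu,\qquad\int\psi_X^\nu,\qquad\int_\R\big(\psi_X^{[e]}\big)^\nu,\qquad
\int_\R\big(\Psi_X(t,\cdot)^{[e]}\big)^\nu
$$
is at most $CN^\nu$.}

\head{Proof.} We use the standard mean value argument for Fock spaces [Zh]. Extend
$\ip\cdot\cdot$ bilinearly to $\C^d$ and fix $t,s$. The function
$$
\zeta\mapsto e^{-\beta|t|^2/2-\beta\ip t\zeta}\ \E\,e^{\ip{t+is+\zeta}X}
$$
is entire, and its modulus at $\zeta=t'+is'$ equals
$|\Psi_X(t+t',s+s')|\,e^{\beta|t'|^2/2}$. The $\nu$-th power of the modulus is
subharmonic, so
$$
|\Psi_X(t,s)|^\nu\le C\int_{|t'-t|\le1}\int_{|s'-s|\le1}|\Psi_X(t',s')|^\nu\,ds'\,dt'.
$$
This gives the decay of $\psi_X$ and the first two bounds. For the last two, enlarge
the domain of integration to the slab $|\ip{t'}e-r|\le1$, respectively
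$|\ip{s'}e-r|\le1$, and integrate in $r$. \qed
\medskip

Since $|X|$ is at most $\sqrt d$ times its largest coordinate in absolute value,
$\E\,e^{\lambda|X|}\le2d\,e^{\beta\lambda^2d/2}B(X)$ for $\lambda>0$. Taking
$\lambda=6$ and applying Jensen's inequality, we get
\begin{equation}
\E\,e^{2|X|}\le C\,B(X)^{1/3}. \tag{2.3}
\end{equation}
The next lemma is only needed for large weights.

\head{Lemma 2.3.} {\it Let $0<a\le1$, and let $Y$ be independent of $X$, with
$\E\,e^{\ip tY}\le e^{\beta(1-a^2)|t|^2/2}$ for all $t$. Then}
$$
D_\alpha(aX+Y||Z)\le D_\alpha(X||Z)+d\beta\log(1/a).
$$

{\bf Proof.} We may assume that $X$ has a density $p_X$. Let $U_X(t)$ be the
$L^\alpha(dx)$-norm of $p_X(x)\,e^{\ip tx-\beta|t|^2/2}$. By (2.1),
$\|U_X\|_\alpha=c_1\|w_X\|_\alpha$ with $c_1=c_1(\alpha,d)$. By Minkowski's
inequality and scaling,
$$
U_{aX+Y}(t)\le\E\,e^{\ip tY}\,U_{aX}(t)\le a^{-d/\beta}\,U_X(at).
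$$
Hence $\|w_{aX+Y}\|_\alpha\le a^{-d/\beta-d/\alpha}\|w_X\|_\alpha=a^{-d}\|w_X\|_\alpha$.
\qed

\section{{\bf Products of Characteristic Functions}}

A characteristic function $f$ satisfies
\begin{equation}
1-|f(js)|^2\le j^2\,\big(1-|f(s)|^2\big),\qquad j=1,2,\dots, \tag{3.1}
\end{equation}
because $1-\cos jx\le j^2(1-\cos x)$. Our first lemma is a level set estimate in the
spirit of Hal\'asz [H]. It involves no moments, which matters because it will be
applied to Esscher transforms.

\head{Lemma 3.1.} {\it If $f$ is a characteristic function on $\R^d$ and
$F=f^{[e]}$, then for all $q\ge\nu$,}
$$
\int_\R F^q\le\frac{C}{\sqrt q}\int_\R F^\nu.
$$

{\bf Proof.} Put $K=\int F^\nu$. The function $F$ inherits (3.1). Given
$0<u\le\frac12$, let $j$ be the integer part of $(2u)^{-1/2}$. Dilation by $j$ maps
the set $\{1-F^2\le u\}$ into $\{F^2\ge\frac12\}$, which has measure at most
$2^{\nu/2}K$. So the first set has measure at most $CK\sqrt u$. Using
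$F^q\le e^{-q(1-F^2)/2}$, we obtain
$$
\int_{\{F^2\ge1/2\}}F^q\le CK\int_0^\infty\frac q2\,e^{-qu/2}\sqrt u\,du
\le\frac{CK}{\sqrt q}.
$$
On the remaining set, $F^q\le2^{-(q-\nu)/2}F^\nu$. \qed
\medskip

We shall use the geometric Brascamp--Lieb inequality: if $u_i$ are unit vectors and
$c_i>0$ satisfy $\sum c_i\,u_i\otimes u_i={\rm I}_d$, then for all measurable
$H_i\ge0$,
\begin{equation}
\int_{\R^d}\prod_iH_i(\ip s{u_i})^{c_i}\,ds\le\prod_i\Big(\int_\R H_i\Big)^{c_i}.
\tag{3.2}
\end{equation}
This form, and its application to Fourier integrals, are due to Ball [B].

\head{Lemma 3.2.} {\it Let $F_k:\R^d\to[0,1]$ be continuous, with
$\int_\R(F_k^{[e]})^q\le K_k/\sqrt q$ for all $q\ge\nu$ and all unit vectors $e$.
If $\sum A_kA_k^T={\rm I}_d$, $0<\theta\le1$ and $\|A_k\|^2\le\theta/(d\nu)$, then}
$$
\int\prod_kF_k(A_k^Ts)^\theta\,ds\le(d/\theta)^{d/2}\prod_kK_k^{\,{\rm Tr}(A_kA_k^T)}.
$$

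{\bf Proof.} Take singular value decompositions
$A_k^Ts=\sum_{j=1}^d\lambda_{kj}\ip s{u_{kj}}\,e_{kj}$, so that
$\sum_{k,j}\lambda_{kj}^2\,u_{kj}\otimes u_{kj}={\rm I}_d$. For every $j$,
$F_k(A_k^Ts)\le F_k^{[e_{kj}]}(\lambda_{kj}\ip s{u_{kj}})\le1$. Taking the geometric
mean over $j$ and omitting the factors with $\lambda_{kj}=0$, we get
$$
F_k(A_k^Ts)^\theta\le\prod_jH_{kj}(\ip s{u_{kj}})^{\lambda_{kj}^2},\qquad
H_{kj}(r)=F_k^{[e_{kj}]}(\lambda_{kj}r)^{\theta/(d\lambda_{kj}^2)}.
$$
By assumption, $\int H_{kj}\le K_k\sqrt{d/\theta}$. Now apply (3.2). \qed
\medskip

The following bound is of the type introduced by Statulevi\v cius [S].

\head{Lemma 3.3.} {\it If $N_\nu(X)\le M$, the characteristic function of $X$
satisfies $|f(s)|\le e^{-c\min(|s|^2,1)}$.}

\head{Proof.} Let $s=r_0e$ with $r_0>0$, $|e|=1$, and put $\rho(r)=|f(re)|^2$. By
Lemma 2.2 and (2.3), $\int\rho^{\nu/2}\le C$, and $\rho$ has a Lipschitz constant
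$C_1$ depending only on the fixed parameters. Let $u=1-\rho(r_0)$; we may assume
$u\le\frac12$. By (3.1), $\rho(jr_0)\ge\frac12$ for all integers $j\ge0$ with
$2uj^2\le1$. For these $j$ we have $\rho\ge\frac14$ on the non-overlapping intervals
$[jr_0,jr_0+l]$, where $l=\min(r_0,1/(4C_1))$. It follows that $u>0$ and
$l\,(2u)^{-1/2}\le C$. Thus $u\ge c\min(r_0^2,1)$, and $|f(s)|\le e^{-u/2}$. \qed
\medskip

Finally, if $\sum_{k\in J}A_kA_k^T\ge v\,{\rm I}_d$ and $\|A_k\|\le\delta$, then
\begin{equation}
\sum_{k\in J}\min\big(|A_k^Ts|^2,1\big)\ge v\,\min\big(|s|^2,\delta^{-2}\big). \tag{3.3}
\end{equation}
This is clear for $|s|\le1/\delta$, and the left-hand side is non-decreasing along
rays.

\section{{\bf Pointwise Upper Bounds for Weighted Sums}}

Let $S$ be a sum (1.3) with all $B(X_k)$ finite, and put
$h_k(t)=\psi_{X_k}(A_k^Tt)>0$. Since $\sum|A_k^Tt|^2=|t|^2$,
$$
\Psi_S(t,s)=\prod_k\Psi_{X_k}(A_k^Tt,A_k^Ts),\qquad\psi_S(t)=\prod_kh_k(t).
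$$

\head{Proposition 4.1.} {\it Let $J$ be a set of regular indices such that
$V=\sum_{k\in J}A_kA_k^T\ge v\,{\rm I}_d$ with $v>0$, and let
$\delta^2\le v/(4d\nu)$. Then $S$ has a continuous density, and there are numbers
$\tau_k\in[0,\frac14]$, $k\in J$, with sum $d\nu$, such that
\begin{equation}
w_S(\beta t)\le C\,\psi_S(t)\prod_{k\in J}h_k(t)^{-\tau_k},\qquad t\in\R^d. \tag{4.1}
\end{equation}
The characteristic function of $S$ satisfies
\begin{equation}
\int_{|s|\ge\rho}|f_S(s)|\,ds\le Ce^{-c\rho^2},\qquad0\le\rho\le1/\delta. \tag{4.2}
\end{equation}
Here the constants may also depend on $v$.}

\head{Proof.} Fix $t$. The function $f_k(s)=\Psi_{X_k}(A_k^Tt,s)/h_k(t)$ is the
characteristic function of an Esscher transform of $X_k$. For $k\in J$, Lemmas 2.2
and 3.1 show that $F_k=|f_k|$ satisfies the hypothesis of Lemma 3.2 with
$K_k=Ch_k(t)^{-\nu}$. Substitute $s=V^{-1/2}s'$ and apply that lemma to the matrices
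$V^{-1/2}A_k$, $k\in J$, whose squared norms are at most $1/(4d\nu)$. For
$\theta=1$ and $\theta=\frac12$ we obtain
\begin{equation}
\int\prod_{k\in J}|f_k(A_k^Ts)|^\theta\,ds\le C\prod_{k\in J}h_k(t)^{-\tau_k},\qquad
\tau_k=\nu\,{\rm Tr}(V^{-1}A_kA_k^T). \tag{4.3}
\end{equation}
These $\tau_k$ have the stated properties.

Now $|\Psi_S(t,s)|\le\psi_S(t)\prod_{k\in J}|f_k(A_k^Ts)|$. The case $t=0$ shows that
$f_S$ is integrable, so $S$ has a continuous density. For general $t$, Fourier
inversion of (2.1) at $x=\beta t$ gives $w_S(\beta t)\le C\int|\Psi_S(t,s)|\,ds$,
and (4.1) follows.

For $t=0$ and $\theta=\frac12$, (4.3) gives $\int|f_S|^{1/2}\le C$. By Lemma 3.3 and
(3.3), $|f_S(s)|\le\exp\{-c\min(|s|^2,\delta^{-2})\}$. Together these imply (4.2).
\qed

\head{Corollary 4.2.} {\it For independent copies of an isotropic $X$, the distance
$D_\alpha(Z_n||Z)$ is finite for some $n$ if and only if $N_\nu(X)<\infty$ for some
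$\nu$.}

\head{Proof.} Since $\Psi_{Z_n}(t,s)=\Psi_X(t/\sqrt n,s/\sqrt n)^n$, we have
\begin{equation}
N_{n\nu_0}(X)^{n\nu_0}=n^{-d}\,N_{\nu_0}(Z_n)^{\nu_0}, \tag{4.4}
\end{equation}
so necessity follows from (2.2). Conversely, for $n\ge4d\nu$, (4.1) gives
$w_{Z_n}(\beta t)\le C\psi_X(t/\sqrt n)^{n-d\nu}$. This function is in $L^\alpha$ by
Lemma 2.2. \qed
\medskip

Define
$$
P(t)=\sum_k\log^+h_k(t),\qquad W(t)=\sum_k\log^+\frac1{h_k(t)},
$$
so that $\psi_S=e^{P-W}$. Under the hypotheses of Proposition 4.1 we have two
consequences of (4.1). For $0<\ep\le1$,
\begin{equation}
w_S(\beta t)\le C\ep^{-d\nu}\,\psi_S(t)\qquad\text{if }h_k(t)\ge\ep\text{ for all }k\in J,
\tag{4.5}
\end{equation}
and for all $t$,
\begin{equation}
w_S(\beta t)\le C\,e^{P(t)-\frac34W(t)}. \tag{4.6}
\end{equation}
In the next proof, the set $J$ is chosen depending on the point $t$.

\head{Proposition 4.3.} {\it Suppose that the weights are scalar, that one of
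$(a)$--$(c)$ holds, and that $\delta$ is small enough. Then
$$
w_S(\beta t)\le C\psi_S(t)+\Delta(t),\qquad t\in\R^d,
$$
for a function $\Delta\ge0$ with $\int\Delta^\alpha\le Ce^{-c/\delta^2}$.}

\head{Proof.} Let $J_0$ be the set of regular indices. In all three cases,
$\sum_{J_0}a_k^2\ge M^{-2}$. For constants $\ep\in(0,1)$ and
$0<\eta\le1/(2M^2)$ to be chosen, put
$$
J(t)=\{k\in J_0:h_k(t)\ge\ep\},\qquad E=\Big\{t:\sum_{k\in J(t)}a_k^2<\eta\Big\}.
$$
If $t\notin E$, then (4.5) with $J=J(t)$ and $v=\eta$ gives
$w_S(\beta t)\le C\psi_S(t)$.

We claim that $\ep$ and $\eta$ can be chosen so that $P\le W/2$ on $E$.

{\it Case $(a)$.} Here $P=0$. Take $\ep=\frac12$ and $\eta=1/(2M^2)$.

{\it Case $(b)$.} Take $\eta=1/(2M^2)$ and let $t\in E$. Of the regular indices with
$a_k^2\ge1/(Mn)$, at most $\eta Mn=n/(2M)$ lie in $J(t)$. At least $n/(2M)$ others
therefore have $h_k(t)<\ep$. With $\ep=e^{-4M^2}$ this gives $W(t)\ge2Mn$, whereas
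$P(t)\le\sum\log B(X_k)\le Mn$.

{\it Case $(c)$.} We have $\log\psi_{X_k}(y)\le C_1|y|^2$ for all $y$. For $|y|\le1$
this follows from $\E X_k=0$ and (2.3), and for $|y|>1$ from $\psi_{X_k}\le M$. All
indices with $h_k(t)>1$ lie in $J(t)$, so $P(t)\le C_1\eta|t|^2$ on $E$. Take
$\ep=1/M$. For $k\notin J(t)$,
$$
h_k(t)^2\le\ep\cdot Me^{-a_k^2|t|^2/M}=e^{-a_k^2|t|^2/M}.
$$
Hence $W(t)\ge(1-\eta)|t|^2/(2M)\ge|t|^2/(4M)$ on $E$, and it suffices to require
$\eta\le1/(8MC_1)$.

This proves the claim. By (4.6) with $J=J_0$, we may take $\Delta=Ce^{-W/4}\,1_E$.

To integrate $\Delta$, let $r=\lceil8\nu\rceil$ and assume $r\delta^2\le1/(4M^2)$.
Let $J_*$ consist of $r$ regular indices with the largest values of $|a_k|$, and let
$a_*\in(0,\delta]$ be the smallest of these values. Since $\nu/r\le\frac18$,
H\"older's inequality and Lemma 2.2 give
$$
\int e^{-W/8}\le\int\prod_{k\in J_*}h_k^{\nu/r}\le Ca_*^{-d}.
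$$
For $t\in E$, the regular indices outside $J(t)\cup J_*$ have
$\sum a_k^2\ge1/(4M^2)$, and each of them has $|a_k|\le a_*$. There are thus at least
$1/(4M^2a_*^2)$ of them, so $W(t)\ge c/a_*^2$. Consequently
$$
\int\Delta^\alpha\le C\int_Ee^{-W/4}\le Ca_*^{-d}\,e^{-c/(8a_*^2)}\le C'e^{-c'/\delta^2}.
\qed
$$

\bigskip\noindent
{\large Part II: Normal approximation}

\section{{\bf Asymptotic Expansions in the Central Zone}}

In this section the weights are matrices, $a_k=\|A_k\|$, $B_k=B(X_k)$, and $\delta$
is sufficiently small. We assume that
\begin{equation}
S\text{ is isotropic},\qquad L_2\le M,\qquad
\sum_{k\text{ regular}}A_kA_k^T\ge M^{-2}\,{\rm I}_d. \tag{5.1}
\end{equation}
Then $\delta^j\le L_j\le M\delta^{j-2}$ and $L_{j+1}\le\delta L_j$ for $j\ge2$.
Cumulants are additive, and those of order $j$ are bounded by a multiple of the
$j$-th absolute moment. So (2.3) gives $\Gamma_j\le C_jL_j$.

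Consider the entire function
$$
G(z)=e^{-\ip zz/2}\,\E\,e^{\ip zS}=\sum_\gamma\frac{c_\gamma}{\gamma!}\,z^\gamma,
\qquad c_\gamma=\E H_\gamma(S),
$$
where $H_\gamma$ are the Chebyshev--Hermite polynomials. The $c_\gamma$ are the
normal moments of [B-C-G2], and they vanish for $|\gamma|=1,2$.

\head{Lemma 5.1.} {\it We have $\log G(t)\le C\delta|t|^3$ for real $t$ with
$|t|\le1/\delta$, and $|\log G(z)|\le C\delta|z|^3$ for complex $z$ with
$|z|\le\delta^{-1/3}$.}

\head{Proof.} Let $|z|\le1/\delta$, $\zeta_k=\ip z{A_kX_k}$ and
$u_k=\E\,e^{\zeta_k}-1$. By Taylor's formula and (2.3),
$$
|u_k|\le Ca_k^2|z|^2B_k^{1/3},\qquad
\big|u_k-\tfrac12\,\E\zeta_k^2\big|\le Ca_k^3|z|^3B_k.
$$
Also $\sum\E\zeta_k^2=\ip zz$ and $L_3\le M\delta$. The first claim follows from
$\log(1+u_k)\le u_k$. If $|z|\le\delta^{-1/3}$, then $a_k^2B_k\le M$ gives
$|u_k|\le C\delta^{2/3}\le\frac12$. Hence
$|\log(1+u_k)-u_k|\le|u_k|^2\le Ca_k^3|z|^3B_k$, which proves the second claim. \qed
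\medskip

If $|t|\le\delta^{-1/2}$, Jensen's inequality gives
$h_k(t)\ge e^{-\beta\delta^2|t|^2/2}\ge e^{-\beta/2}$. By (4.5) and Lemma 5.1,
\begin{equation}
w_S(\beta t)\le C\psi_S(t)\le Ce^{-(\beta-1)|t|^2/4},\qquad|t|\le\delta^{-1/2}. \tag{5.2}
\end{equation}

For an integer $q\ge1$, put
$$
Q=\sum_{3\le|\gamma|\le3q}\frac{c_\gamma}{\gamma!}\,H_\gamma,\qquad
\Gamma=\big(\Gamma_3^2+\dots+\Gamma_{3q}^2\big)^{1/2}\le C\delta.
$$
The same truncation is used in [L-L-L]. Since
$\log G(z)=\sum_{|\gamma|\ge3}\kappa_\gamma z^\gamma/\gamma!$ near zero, we have
$c_\gamma=\kappa_\gamma+O(\Gamma^2)$ for $3\le|\gamma|\le3q$. Therefore
\begin{equation}
|Q(x)|\le C\Gamma\,(1+|x|)^{3q},\qquad\E\,Q(Z)=0,\qquad
\E\,Q(Z)^2=\Gamma^2+O(\Gamma^3). \tag{5.3}
\end{equation}
Here and in the next lemma, constants may depend on $q$.

\head{Lemma 5.2.} {\it $\sup_x|p_S(x)-\varphi(x)(1+Q(x))|\le C\delta^q$.}

\head{Proof.} The Fourier transform of the difference is
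$(G(is)-G_q(is))\,e^{-|s|^2/2}$, where $G_q$ is the Taylor polynomial of $G$ of
degree $3q$. Let $\rho=\delta^{-1/3}$. By Lemma 5.1, $|G|\le C$ in the complex ball
of radius $\rho$. Cauchy's estimates on complex lines give
$$
|G(is)-G_q(is)|\le C\,(|s|/\rho)^{3q+1},\qquad|s|\le\rho/2.
$$
So this region contributes $O(\delta^q)$ to the inversion integral. The region
$|s|>\rho/2$ contributes $O(e^{-c\rho^2})$, by (4.2) and because $G_q$ has bounded
coefficients. \qed
\medskip

It remains to isolate the contribution of the far tails,
$$
\I=\int_{|x|>\beta\delta^{-1/2}}w_S(x)^\alpha\,dx.
$$

\head{Proposition 5.3.} {\it Under $(5.1)$, for every $m\ge3$,
\begin{equation}
T_\alpha(S||Z)=\frac\alpha2\,\big(1+O(\delta)\big)\sum_{j=3}^m\Gamma_j^2+O(L_{m+1}^2)
+\frac{\I}{\alpha-1}. \tag{5.4}
\end{equation}
Moreover, $|w_S(x)-w_Z(x)|\le C(\Gamma_3+L_4)$ for $|x|\le\beta\delta^{-1/2}$.}

\head{Proof.} Put $l=2m+2$ and $\rho=\sqrt{2K\log(1/\delta)}$. By (5.2), we can fix
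an integer $K\ge2l$ so large that on the shell $\rho<|x|\le\beta\delta^{-1/2}$, both
the supremum of $w_S+w_Z$ and the integral of $w_S^\alpha$ are $O(\delta^l)$.

Apply Lemma 5.2 with $q=l+K$. On the ball $|x|\le\rho$ we have
$\varphi\ge c\delta^K$. Hence $p_S/\varphi=1+Q+O(\delta^l)$ there, and
$|Q|\le\frac14$ by (5.3). Since $|w_S-w_Z|=\varphi^{1/\alpha}\,|p_S/\varphi-1|$ and
$\Gamma+\delta^l\le C(\Gamma_3+L_4)$, this proves the pointwise bound.

On the same ball,
$$
\Big(\frac{p_S}{\varphi}\Big)^\alpha=\sum_{i=0}^l\binom\alpha iQ^i
+O\big(|Q|^{l+1}+\delta^l\big).
$$
Integrate this against $\varphi$. By (5.3), the remainder contributes
$O(\delta^l)$. Extending the polynomial integrals to $\R^d$ costs
$O(e^{-\rho^2/4})=O(\delta^l)$. As $\E\,Q(Z)=0$, we arrive at
\begin{equation}
(\alpha-1)\,T_\alpha(S||Z)=\sum_{i=2}^l\binom\alpha i\,\E\,Q(Z)^i+O(\delta^l)+\I.
\tag{5.5}
\end{equation}
By (5.3), the sum equals $\binom\alpha2\,\Gamma^2(1+O(\delta))$. Finally,
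$\Gamma_j\le CL_{m+1}$ for $m<j\le3q$, and $\delta^l\le L_{m+1}^2$. \qed
\medskip

The sum in (5.5) is a polynomial in the cumulants of $S$, and $l$ may be arbitrarily
large. So (5.5) is a complete Edgeworth-type expansion whenever $\I$ is negligible.

\section{{\bf The Berry--Esseen Inequality}}

Here we prove Theorem 1.1. The implication $(iii)\Rightarrow(i)$ follows by taking
$A_k=n^{-1/2}\,{\rm I}_d$.

\head{Necessity part: $(i)\Rightarrow(ii)$.} For some $n$, the distance
$D_\alpha(Z_n||Z)$ is bounded over $\F$. By (2.2) and (4.4), so is $N_{n\nu_0}(X)$.
Next fix $r>0$. By Lemma 2.1, there is $n$ such that
$\|\psi_{Z_n}-\psi_Z\|_\infty\le\frac14$ for all laws in $\F$, and such that
$\psi_Z(t\sqrt n)\le\frac14$ for $|t|\ge r$. For these $t$,
$$
\psi_X(t)^n=\psi_{Z_n}(t\sqrt n)\le\tfrac12.
$$
Thus $\psi_X(t)\le2^{-1/n}$, uniformly over $\F$ and $|t|\ge r$.

\head{Sufficiency part: $(ii)\Rightarrow(iii)$.} For laws in $\F$ we have $B(X)=1$.
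By (2.3), $\log\E\,e^{\ip tX}\le\frac12|t|^2+C|t|^3$ for $|t|\le1$. Combined with
$(ii)$ and $\beta>1$, this yields $\eta>0$ such that, over all of $\F$,
\begin{equation}
\psi_X(t)\le e^{-\eta\min(|t|^2,1)},\qquad t\in\R^d. \tag{6.1}
\end{equation}
Choose $M\ge\max(2,d)$ so that all indices are regular. Since
$L_2\le\sum{\rm Tr}(A_kA_k^T)=d$, the assumptions (5.1) hold.

The function $\psi_X^{[e]}$ also satisfies the bound (6.1). Splitting the integral at
$|r|=1$ and using Lemma 2.2, we get for $q\ge\nu$
$$
\int_\R\big(\psi_X^{[e]}\big)^q\le\sqrt{\frac{\pi}{\eta q}}+Ce^{-\eta(q-\nu)}
\le\frac{C'}{\sqrt q}.
$$
For small $\delta$, Lemma 3.2 then gives $\int\psi_S^{1/4}\le C$. By (6.1) and (3.3),
$\psi_S(t)\le e^{-\eta/\delta}$ for $|t|>\delta^{-1/2}$. Since $P=0$, (4.6) yields
$$
w_S(\beta t)\le C\psi_S(t)^{3/4}\le Ce^{-\eta/(2\delta)}\,\psi_S(t)^{1/4},\qquad
|t|>\delta^{-1/2}.
$$
As $\psi_S\le1$, both $\I$ and the supremum of $w_S+w_Z$ over
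$|x|>\beta\delta^{-1/2}$ are $O(e^{-c/\delta})$.

Proposition 5.3 now gives (1.6), and it gives (1.5) with $T_\alpha$ in place of
$D_\alpha$. In particular $T_\alpha=O(\delta^2)$, so
$D_\alpha=T_\alpha(1+O(\delta^2))$ and (1.5) follows. Taking $m=3$ and using
$L_3^2\le L_2L_4\le dL_4$ and $L_4\le d$, we obtain (1.4).

Finally, suppose that $D_\alpha(X||Z)\le D$ on $\F$. Then $N_{\nu_0}$ is bounded, by
(2.2). If the weights are scalar and $\delta>\delta_0$, apply Lemma 2.3 to the
summand with the largest weight, changing its sign if necessary. This gives
$$
D_\alpha(S||Z)\le D+d\beta\log(1/\delta_0)\le C\sum a_k^4. \qed
$$

\section{{\bf Triangular Arrays}}

{\bf Proof of Theorem 1.2.} Condition (1.7) means that
$\|\psi_{S_n}-\psi_Z\|_\alpha\to0$, so it is necessary by Lemma 2.1.

Conversely, assume (1.7). Every subsequence has a further subsequence along which
$\E\,e^{\ip t{S_n}}\to e^{|t|^2/2}$ for almost all $t$, and hence for all $t$ by
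convexity. Therefore $S_n\to Z$ in distribution. Together with (4.2), this shows that
$f_{S_n}\to f_Z$ in $L^1$. So the densities converge uniformly, and
$w_{S_n}\to w_Z$ uniformly on balls. By Proposition 4.3 and (1.7), for every
$\rho>0$,
$$
\limsup_{n\to\infty}\int_{|x|>\beta\rho}w_{S_n}^\alpha\,dx\le
C\int_{|t|>\rho}\psi_Z^\alpha\,dt.
$$
Letting $\rho\to\infty$, we conclude that $\|w_{S_n}\|_\alpha\to\|w_Z\|_\alpha=1$.
\qed

\head{Proof of Theorem 1.3.} The assumptions (5.1) hold. Put
$$
R=\int_{|t|>\delta^{-1/2}}\psi_S(t)^\alpha\,dt.
$$
In view of (5.4), and since $e^{-c/\delta}=O(L_{m+1}^2)$, it suffices to show that
\begin{equation}
\I\le CR+Ce^{-c/\delta},\qquad R\le C\I+Ce^{-c/\delta}. \tag{7.1}
\end{equation}
The first inequality follows from Proposition 4.3. For the second, put
$\rho=\beta\delta^{-1/2}$. By H\"older's inequality,
$\psi_S(t)^\alpha\le C\,(w_S^\alpha*g)(\beta t)$, so
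$$
R\le C\int w_S(x)^\alpha\Big(\int_{|y|>\rho}g(y-x)\,dy\Big)dx.
$$
The inner integral is always bounded, and it is $O(e^{-c/\delta})$ for
$|x|\le\rho/2$. By (5.2), the integral of $w_S^\alpha$ is bounded over
$|x|\le\rho/2$ and is $O(e^{-c/\delta})$ over $\rho/2<|x|\le\rho$. This proves (7.1),
and hence (1.8).

It follows that, as $\delta\to0$, $T_\alpha(S||Z)\to0$ if and only if $R\to0$. By
Lemma 5.1, (5.2) and dominated convergence, the integral of $\psi_S^\alpha$ over
$|t|\le\delta^{-1/2}$ tends to
$\int\psi_Z^\alpha=\int e^{-\beta|t|^2/2}\,dt=(2\pi/\beta)^{d/2}$. This gives the last
assertion. \qed

\section{{\bf A Counter-Example for Compressible Weights}}

We now prove Theorem 1.4. If $(ii)$ holds and the divergences of the summands are
bounded, then $(b)$ holds by (2.2). So $(i)$ follows from Theorem 1.2.

Suppose that $(ii)$ fails. It suffices to treat $d=1$, since one may append
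independent standard normal coordinates. The laws constructed below are symmetric,
so we may assume that the weights are positive.

For each $\ep=1/j$, $j\ge2$, there is a row $n$ in which the set
$K=\{k:a_k^2\ge\ep/n\}$ has fewer than $\ep n$ elements. This set is not empty, so
$n>1/\ep$. Passing to a subsequence, we may assume that these rows are distinct. In
all other rows take standard normal summands. Fix one of the selected rows, and note
that $\sum_{k\notin K}a_k^2\le\ep$.

For $H>0$, $0<\sigma\le1$ and $y\in\R$, consider the finite Gaussian measure
$$
\mu(H,\sigma,y)=He^{-by^2/2}\,N(by,\sigma^2),\qquad b=\beta-\sigma^2.
$$
The definitions of $\psi$ and $w$ extend linearly to finite measures. For this one,
$$
\psi(t)=He^{-b(t-y)^2/2},\qquad
w(x)=(2\pi)^{-1/(2\alpha)}\,\frac H\sigma\,
\exp\Big\{-\frac{b\,(x-\beta y)^2}{2\beta\sigma^2}\Big\}.
$$
Hence, with constants depending only on $\alpha$,
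\begin{equation}
\|\psi\|_\alpha\le CH,\qquad
cH\sigma^{-1/\beta}\le\|w\|_\alpha\le CH\sigma^{-1/\beta}. \tag{8.1}
\end{equation}

Put $H=\ep^{1/(4\beta)}$ and define $\sigma$ by
$\sigma^{|K|/\beta}\,2^{n-|K|}=H$. Then
$\sigma\le2^{-(1-\ep)/\ep}\le\sqrt\ep$. Let
$$
(H_k,\sigma_k)=(\sigma^{1/\beta},\sigma)\ \text{ for }k\in K,\qquad
(H_k,\sigma_k)=(2,1)\ \text{ for }k\notin K,
$$
so that $\prod H_k=H$. For a large parameter $y$, let $X_k$ have distribution
$$
\mu(H_k,\sigma_k,a_ky)+\mu(H_k,\sigma_k,-a_ky)+(1-\pi_k)\,N(0,s_k^2).
$$
Here $\pi_k$ is the total mass of the first two terms, and $s_k$ is chosen so that
$\E X_k^2=1$. As $y\to\infty$ with the row fixed, the masses and second moments of the
first two terms tend to zero. Thus $\pi_k\to0$ and $s_k\to1$. By (8.1), for large $y$
all $D_\alpha(X_k||Z)$ are bounded by a constant depending only on $\alpha$.

The law of $S=\sum a_kX_k$ is a sum of $3^n$ Gaussian measures, obtained by choosing
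one of the three terms for each $k$. The choice of the first term for all $k$ has
$\psi$-function
$$
\prod_kH_k\,e^{-(\beta-\sigma_k^2)a_k^2(t-y)^2/2}=He^{-(\beta-\bar\sigma^2)(t-y)^2/2},
\qquad\bar\sigma^2=\sum a_k^2\sigma_k^2\le2\ep.
$$
This component is therefore $\mu(H,\bar\sigma,y)$, and by (8.1),
\begin{equation}
\|w_S\|_\alpha\ge cH\,(2\ep)^{-1/(2\beta)}\ge c'\ep^{-1/(4\beta)}. \tag{8.2}
\end{equation}

On the other hand, this component and its mirror image contribute at most $CH$ to
$\|\psi_S-\psi_Z\|_\alpha$. The $\psi$-function of the component built from the third
terms tends to $\psi_Z$ in $L^\alpha$ as $y\to\infty$. Each remaining $\psi$-function
is a product of bounded factors, two of which are Gaussian functions of bounded width
whose centers are at least $y$ apart. It therefore tends to zero in $L^\alpha$.
Choosing $y$ large enough, we get
$$
\|\psi_S-\psi_Z\|_\alpha\le C\ep^{1/(4\beta)}.
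$$
So the array satisfies (1.7), while by (8.2), $D_\alpha(S_n||Z)\to\infty$ along the
selected rows. \qed

\section{{\bf Some Examples}}

Under $(b)$, the integral $R$ in (1.8) can be estimated by a supremum. Let $J$ be
the set of regular indices with $a_k^2\ge1/(Mn)$. By H\"older's inequality and
Lemma 2.2,
$$
\int\psi_S^{\nu/|J|}\le\prod_{k\notin J}B(X_k)^{\nu/|J|}\,
\prod_{k\in J}\Big(\int h_k^\nu\Big)^{1/|J|}\le Cn^{d/2}.
$$
Hence, for $n\ge2\nu M$,
\begin{equation}
R\le Cn^{d/2}\sqrt\omega\qquad\text{whenever }\
\omega=\sup_{|t|>\delta^{-1/2}}\psi_S(t)\le1. \tag{9.1}
\end{equation}

\head{Finitely many distributions.} In the setting of (1.2), let
$\chi^2(Z_{n_0},Z)<\infty$. Since all laws occur with positive frequencies, for large
$n$ one can form at least $cn$ disjoint blocks of summands having the same
composition as $X_1,\dots,X_{n_0}$. Treat each block as one summand, distributed as
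$Z_{n_0}$ and with weight $\sqrt{n_0/n}$. The blocks are regular by (2.2), and the
remaining summands have bounded $B(X_k)$. So $(b)$ holds and $L_2$ is bounded, and
Theorem 1.3 yields (1.2).

\head{Conditions on the average distribution.} Let the weights be equal and the $X_k$
isotropic, and suppose that $\frac1n\sum e^{D_\alpha(X_k||Z)/\beta}$ is bounded. By
(2.2) and Markov's inequality, Theorem 1.3 applies. Moreover,
$$
\psi_S(t\sqrt n)\le\bar\psi(t)^n,\qquad\bar\psi=\frac1n\sum_k\psi_{X_k}.
$$
If $\bar\psi$ satisfies (6.1) with a fixed $\eta$, then (9.1) shows that
$R=O(e^{-c\sqrt n})$. In particular $D_\alpha(S||Z)=O(1/n)$. Thus the subgaussian
condition is needed only for the average of the laws.

For $\alpha=2$ and $d=1$, put $\chi_k=\sqrt{\chi^2(X_k,Z)}$. The Parseval identity
$\chi_k^2=\sum_{j\ge3}(\E H_j(X_k))^2/j!$ ([B-C-G2], Proposition 8.2) and Cauchy's
inequality give the standard estimate
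$$
e^{-t^2/2}\,\E\,e^{tX_k}\le1+\chi_k\,\big(e^{t^2}-1-t^2-t^4/2\big)^{1/2}.
$$
So $\bar\psi(t)\le\lambda+(1-\lambda)\,e^{-t^2/2}$, and the above applies, provided
that for a fixed $\lambda<1$,
$$
\frac1n\sum_k\chi_k\le\lambda\chi_*,\qquad
\chi_*^2=\inf_{y>0}\frac{(e^{y/2}-1)^2}{e^y-1-y-y^2/2}.
$$
Numerically $\chi_*^2\approx0.961$, compared with the thresholds $0.82$ in [Z] and
$15/16$ in [L-L-L].

\head{Weights with a profile.} For weights sampled from a function, the criterion is
again a pointwise inequality.

\head{Corollary 9.1.} {\it Let $X_k$ be independent copies of an isotropic $X$ with
$N_\nu(X)<\infty$ for some $\nu$. Let $a$ be a function of bounded variation on
$[0,1]$ with $\int_0^1a^2>0$, and put
$$
S_n=\frac1{b_n}\sum_{k=1}^na(k/n)\,X_k,\qquad b_n^2=\sum_{k=1}^na(k/n)^2.
$$
Then $D_\alpha(S_n||Z)\to0$ if and only if
$$
\Lambda(t)=\int_0^1\log\psi_X(a(u)\,t)\,du<0\qquad\text{for all }t\ne0.
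$$
In this case $D_\alpha(S_n||Z)=O(1/n)$.}

\head{Proof.} We have $b_n^2\sim n\int a^2$, and $|a|$ is bounded away from zero on
some interval. So for large $n$, Theorem 1.3 applies under $(b)$, with $\delta$ of
order $n^{-1/2}$. Since $\log\psi_X$ is smooth and $a$ has bounded variation,
$$
\log\psi_{S_n}(b_nt)=n\Lambda(t)+O(1)
$$
uniformly on compact sets. If $\Lambda(t_0)\ge0$ for some $t_0\ne0$, then
$\psi_{S_n}(b_nt_0)$ stays away from zero, while $\psi_Z(b_nt_0)\to0$. By Lemma 2.1,
there is no convergence.

Suppose now that $\Lambda<0$ away from the origin. For $|t|\le r_0$ with $r_0$ small,
Lemma 5.1 gives $\psi_{S_n}(b_nt)\le e^{-cn|t|^2}$. For $|t|\ge r_1$ with $r_1$
large, $\psi_{S_n}(b_nt)\le2^{-n}$. Indeed, by Lemma 2.2 a fixed proportion of the
factors $\psi_X(a(k/n)t)$ are then as small as we please, and the others are at most
$B(X)$. For $r_0\le|t|\le r_1$, the continuity of $\Lambda$ gives
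$\psi_{S_n}(b_nt)\le Ce^{-cn}$. Thus $\omega\le Ce^{-c\sqrt n}$ in (9.1), and (1.8)
completes the proof. \qed
\medskip

For $a=1$ this is condition (1.1), but other profiles can behave differently.
Proposition 18.1 of [B-C-G2] provides a random variable with mean zero, variance one
and $\chi^2(X,Z)<\infty$, such that $\E\,e^{tX}\le e^{t^2}$ with equality at exactly
one non-zero point. Its ordinary normalized sums do not converge in $\chi^2$. By
Corollary 9.1 with $a(u)=u$, the normalized sums of $X_1+2X_2+\dots+nX_n$ do
converge, at the rate $O(1/n)$.

\begin{thebibliography}{B-C-G2}

\bibitem[B]{B} K. Ball. Volumes of sections of cubes and related problems.
Geometric Aspects of Functional Analysis (1987--88), Lecture Notes in Math. 1376,
Springer, 1989, 251--260.

\bibitem[B-C-G1]{BCG1} S. G. Bobkov, G. P. Chistyakov and F. G\"otze. Berry--Esseen
bounds in the entropic central limit theorem. Probab. Theory Related Fields 159
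(2014), 435--478.

\bibitem[B-C-G2]{BCG2} S. G. Bobkov, G. P. Chistyakov and F. G\"otze. R\'enyi
divergence and the central limit theorem. Ann. Probab. 47 (2019), 270--323;
arXiv:1608.01805.

\bibitem[B-G1]{BG1} S. G. Bobkov and F. G\"otze. Central limit theorem for R\'enyi
divergence of infinite order. Ann. Probab. 53 (2025), 453--477.

\bibitem[B-G2]{BG2} S. G. Bobkov and F. G\"otze. Esscher transform and the central
limit theorem. arXiv:2407.20726.

\bibitem[B-G3]{BG3} S. G. Bobkov and F. G\"otze. R\'enyi divergences in central limit
theorems: Old and new. Probab. Surveys 22 (2025), 1--75.

\bibitem[D-M]{DM} C. Delplancke and L. Miclo. Berry--Esseen bounds for the
$\chi^2$-distance in the central limit theorem: a Markovian approach.
arXiv:1709.09410.

\bibitem[F-L]{FL} Z. Fu and J. Li. Central limit theorem in R\'enyi divergence for
lattice random variables. arXiv:2608.16144.

\bibitem[H]{H} G. Hal\'asz. Estimates for the concentration function of combinatorial
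number theory and probability. Period. Math. Hungar. 8 (1977), 197--211.

\bibitem[L-L-L]{LLL} C. Lai, S.-H. Liu and D. Lu. Normal approximation in $\chi^2$
distance for sums of conditionally independent random variables. arXiv:2612.37508.

\bibitem[L]{L} E. H. Lieb. Integral bounds for radar ambiguity functions and Wigner
distributions. J. Math. Phys. 31 (1990), 594--599.

\bibitem[R-V]{RV} M. Rudelson and R. Vershynin. The Littlewood--Offord problem and
invertibility of random matrices. Adv. Math. 218 (2008), 600--633.

\bibitem[S]{S} V. A. Statulevi\v cius. Limit theorems for densities and asymptotic
expansions for distributions of sums of independent random variables. Theory Probab.
Appl. 10 (1965), 582--595.

\bibitem[Z]{Z} V. Zacharovas. Convergence in $\chi^2$ distance to the normal
distribution for sums of independent random variables. arXiv:2503.21320.

\bibitem[Zh]{Zh} K. Zhu. Analysis on Fock Spaces. Graduate Texts in Mathematics 263,
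Springer, 2012.

\end{thebibliography}

\end{document}
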